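\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\one}{\mathbf 1}
\newcommand{\ee}{\mathbf e}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\eqD}{\overset{d}{=}}

\title{A short proof of connectivity for the\\ adjacency graph of SLE$_\kappa$ bubbles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gwynne and Pfeffer showed that the adjacency graph of the complementary components of a chordal SLE$_\kappa$ curve is a.s.\ connected for $\kappa\in(4,\kappa_0]$, where $\kappa_0\approx5.6158$. We give a shorter proof, which covers the larger range $(4,\kappa_*]$ with $\kappa_*\approx5.669$.

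We start, as they do, from the encoding of the curve by two independent $\kappa/4$-stable processes, and we follow the same path of bubbles. Most of their proof is spent bounding from below the boundary length that drives this path. We compute the law of that length exactly, using a time reversal and a bounded martingale. Beyond the encoding, only textbook facts about L\'evy processes and random walks are needed.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

Fix $\kappa\in(4,8)$, and consider a chordal SLE$_\kappa$ curve $\eta$ in the upper half-plane $\HH$, running from $0$ to $\infty$~\cite{schramm}. The curve touches itself but does not fill space~\cite{rs}. The connected components of $\HH\setminus\eta$ are called its \emph{bubbles}. Joining two bubbles by an edge whenever their boundaries share a point produces the \emph{adjacency graph}.

Duplantier, Miller and Sheffield~\cite[Question 11.2]{dms} asked whether this graph is connected. Gwynne and Pfeffer~\cite[Theorem 1.1]{gp} proved that it is a.s.\ connected for $\kappa\in(4,\kappa_0]$, where $\kappa_0\approx5.6158$ is the unique root in $(4,8)$ of
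\begin{equation}\label{eq-k0}
\pi\cot(\pi\kappa/4)+\psi(2-\kappa/4)-\psi(1)=0
\end{equation}
and $\psi=\Gamma'/\Gamma$. Some restriction on $\kappa$ is necessary: Liu and Zhuang~\cite{lz} showed that the graph is a.s.\ disconnected when $\kappa$ is close to $8$.

In this paper we give a short proof of the Gwynne--Pfeffer theorem, in the following slightly stronger form.

\begin{thm}\label{thm-main}
The equation
\begin{equation}\label{eq-kstar}
\kappa\cot(\pi\kappa/4)+2\cot(4\pi/\kappa)=0
\end{equation}
has a unique root $\kappa_*\approx5.669$ in $(4,8)$, and $\kappa_0<17/3<\kappa_*$. For every $\kappa\in(4,\kappa_*]$, the adjacency graph of the bubbles of $\eta$ is a.s.\ connected.
\end{thm}

The proof also gives the Markovian paths to infinity of~\cite{gp} throughout this range (Remark~\ref{rem-markov}). Kavvadias, Miller and Schoug~\cite{kms} showed that SLE$_\kappa$ is conformally removable whenever the adjacency graph is a.s.\ connected, so their result now applies up to $\kappa_*$. For the analogous connectivity question for the SLE fan, see~\cite{dkm}.

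\subsection{Approach and outline}

Our one input from SLE theory is the encoding of $\eta$ by a pair $(L,R)$ of independent stable processes~\cite{dms}, on which~\cite{gp} is also based. We recall it in Section~\ref{sec-levy}.

In Section~\ref{sec-reduce} we reduce connectivity to the inequality $\E\log X\ge0$ for a certain boundary length $X$. The path of bubbles used there, the variable $X$, and the idea of merging paths at global cut times are all due to Gwynne and Pfeffer. We prove the reduction directly in terms of $(L,R)$, so it needs no results on SLE reversibility, flow lines or cut points.

The main simplification is in Section~\ref{sec-law}. The variable $X$ is an increment of $L$ that ends at a passage time of $R$. In~\cite[Section 4]{gp} it is shown to dominate the corresponding increment of $R$, by means of random walk approximations, L\'evy meanders and Harris's inequality. That increment is then analyzed using processes conditioned to stay positive, a representation of $(L,R)$ by correlated Brownian motions, and the Hausdorff dimension of Brownian cone times.

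We use none of these tools. After reversing time, as is also done in~\cite{gp}, the tail of $X$ is expressed through the probability that the ranges of two independent subordinators meet. We find this probability by letting the two subordinators overtake each other in turn. This gives the exact moments of $X$, and the exactness accounts for the gain from $\kappa_0$ to $\kappa_*$. Section~\ref{sec-open} lists what remains open.

\section{The stable process encoding of the bubbles}\label{sec-levy}

Throughout the paper,
\[
\alpha:=\kappa/4\in(1,2),\qquad \beta:=\alpha-1\in(0,1).
\]

\subsection{The processes $(L,R)$}

Let $\gamma=4/\sqrt\kappa$. Equip $\HH$ with a $\gamma$-quantum wedge of weight $3\gamma^2/2-2$, independent of $\eta$, and parametrize $\eta$ by quantum natural time. Let $L_t$ and $R_t$ be the net changes, between times $0$ and $t$, in the quantum lengths of the left and right boundaries of the unbounded component of $\HH\setminus\eta([0,t])$. We use these notions only through the following result; see~\cite[Theorem 1.18, Corollary 1.19 and Figure 1.15]{dms}.

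\begin{thm}[Duplantier--Miller--Sheffield]\label{thm-dms}
The processes $L$ and $R$ are i.i.d.\ $\alpha$-stable L\'evy processes with no upward jumps. Moreover, the following hold almost surely.
\begin{enumerate}
\item[(a)] The curve closes off one bubble $B_t$ at each jump time $t$ of $L$ or $R$, and every bubble arises in this way.
\item[(b)] If $s<t$, $R\ge R_s$ on $[s,t)$ and $R_t<R_s$, then $\eta(s)\in\partial B_t$. The same is true with $L$ in place of $R$.
\end{enumerate}
\end{thm}

Items (a) and (b) spell out how each process encodes the tree of bubbles on its side of the curve. As long as $R$ has not gone below $R_s$, the point $\eta(s)$ stays on the right boundary, at boundary distance $R-R_s$ from the tip. At time $t$, the arc of length $R_{t-}-R_t>R_{t-}-R_s$ next to the tip becomes the boundary of $B_t$.

\begin{defn}\label{def-cut}
For $s\ge0$, put
\[
\ell(s):=\inf\{t>s:L_t<L_s\},\qquad r(s):=\inf\{t>s:R_t<R_s\}.
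\]
We call $s$ a \emph{cut time} if $L_{\ell(s)}<L_s$ and $R_{r(s)}<R_s$. We call it a \emph{global cut time} if, more strongly, $L_{\ell(s)}<\inf_{[0,s]}L$ and $R_{r(s)}<\inf_{[0,s]}R$.
\end{defn}

By (b), if $s$ is a cut time then $\eta(s)$ lies on the boundaries of both $B_{\ell(s)}$ and $B_{r(s)}$, so \emph{these two bubbles are adjacent}. This is all the geometry we need.

\subsection{Facts about stable processes}

We rescale time by a constant so that $\E e^{\lambda R_t}=e^{t\lambda^\alpha}$ for $\lambda\ge0$. The following facts, which apply equally to $L$, can be found in~\cite{bertoin}.

\begin{enumerate}
\item[(F1)] For $c>0$, the process $(c^{-1}R_{c^\alpha t})_{t\ge0}$ has the law of $R$. Almost surely, $R$ is unbounded above and below, and takes negative values at arbitrarily small times.
\item[(F2)] For fixed $t$, the reversed path $R^t:=(R_{t-}-R_{(t-w)-})_{w\in[0,t]}$, with $R_{0-}:=0$, has the law of $R|_{[0,t]}$ \cite[Lemma II.2]{bertoin}.
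\item[(F3)] The passage times $T_b:=\inf\{t:R_t>b\}$ form a subordinator with $\E e^{-\lambda T_b}=e^{-b\lambda^{1/\alpha}}$ \cite[Theorem VII.1]{bertoin}. A fixed point $x>0$ a.s.\ does not belong to the closure of its range \cite[Section III.2]{bertoin}.
\item[(F4)] Let $\tau:=\inf\{t:R_t<-1\}$. Then $R_\tau<-1$ a.s., and the overshoot $-1-R_\tau$ has density
\begin{equation}\label{eq-overshoot}
\frac{\sin(\pi\beta)}{\pi}\,\frac{x^{-\beta}}{1+x},\qquad x>0.
\end{equation}
This is the Dynkin--Lamperti law for the descending ladder height process, which is a $\beta$-stable subordinator \cite[Lemma VIII.1 and Section III.3]{bertoin}.
\end{enumerate}

\section{Reducing to the law of one boundary length}\label{sec-reduce}

\begin{notation}\label{not-X}
With $\tau$ as in (F4), let
\[
\sigma:=\min\{s\in[0,\tau]: L\ge L_s\text{ and }R\ge R_s\text{ on }[s,\tau)\},\qquad X:=L_\tau-L_\sigma .
\]
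The set contains $\tau$, and its infimum is attained by right-continuity. Since $\tau$ is independent of $L$, the process $L$ is a.s.\ continuous at $\tau$. In particular $X\ge0$.
\end{notation}

\begin{prop}\label{prop-reduce}
Suppose that $X>0$ a.s., and that $\log X$ is integrable and non-constant with $\E\log X\ge0$. Then the adjacency graph is a.s.\ connected.
\end{prop}

\begin{proof}
\emph{Step 1: a path to infinity.} Fix deterministic $\tau_0\ge0$ and $X_0>0$. For odd $k\ge1$, define
\begin{align*}
\tau_k&:=\inf\{t>\tau_{k-1}:R_t<R_{\tau_{k-1}}-X_{k-1}\},\\
\sigma_k&:=\min\{s\in[\tau_{k-1},\tau_k]:L\ge L_s\text{ and }R\ge R_s\text{ on }[s,\tau_k)\},\\
X_k&:=L_{\tau_k}-L_{\sigma_k}.
\end{align*}
For even $k$, make the same definitions with $L$ and $R$ exchanged. Each $\tau_k$ is a stopping time, and $X_k$ is determined by the path up to time $\tau_k$. By the strong Markov property, scaling and symmetry, the ratios $X_k/X_{k-1}$ are i.i.d.\ copies of $X$. In particular $X_k>0$, and so $\sigma_k<\tau_k$.

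Thus $\log X_k$ is a non-degenerate random walk with non-negative mean. It is a.s.\ unbounded above, by the law of large numbers if the mean is positive and by the Chung--Fuchs theorem if it is zero. Since $L$ and $R$ are bounded on bounded intervals, it follows that $\tau_k\to\infty$.

Let $k$ be odd. We have $R\ge R_{\sigma_k}$ on $[\sigma_k,\tau_k)$, while (F4) gives $R_{\tau_k}<R_{\tau_{k-1}}-X_{k-1}\le R_{\sigma_k}$. Also $L\ge L_{\sigma_k}$ on $[\sigma_k,\tau_k]$, and $\tau_{k+1}$ is the first later time at which $L$ falls below $L_{\tau_k}-X_k=L_{\sigma_k}$. By (F4) again, $L_{\tau_{k+1}}<L_{\sigma_k}$. Hence $\sigma_k$ is a cut time, with
\begin{equation}\label{eq-chain}
r(\sigma_k)=\tau_k,\qquad \ell(\sigma_k)=\tau_{k+1}.
\end{equation}
For even $k$ the same holds with $\ell$ and $r$ exchanged. Therefore $B_{\tau_1},B_{\tau_2},\dots$ is a path in the adjacency graph.

\emph{Step 2: such a path starts from every bubble.} Almost surely, Step 1 applies simultaneously to all rational $(\tau_0,X_0)$, and also to the construction with the roles of $L$ and $R$ exchanged. Suppose that $R$, say, jumps at time $t$. Choose a rational $\tau_0<t$ with $\inf_{[\tau_0,t)}R>R_t$, and then a rational $X_0$ with
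\[
R_t<R_{\tau_0}-X_0<\inf_{[\tau_0,t)}R .
\]
Then $X_0>0$ and $\tau_1=t$. By Theorem~\ref{thm-dms}(a), every bubble is thus the first vertex of one of our countably many paths.

\emph{Step 3: the paths are linked.} Consider one of these paths and a global cut time $s\ge\tau_1$. Since $\tau_k\to\infty$, there is a $k\ge1$ with $\tau_k\le s<\tau_{k+1}$. By symmetry, assume that~\eqref{eq-chain} holds for this $k$. Then $\sigma_k<s<\ell(\sigma_k)$, so
\[
L\ge L_{\sigma_k}\text{ on }[\sigma_k,s],\qquad
L\ge L_s\ge L_{\sigma_k}\text{ on }[s,\ell(s)),\qquad
L_{\ell(s)}<\inf_{[0,s]}L\le L_{\sigma_k}.
\]
This says that $\ell(s)=\ell(\sigma_k)=\tau_{k+1}$. So the path visits one of the two adjacent bubbles $B_{\ell(s)}$ and $B_{r(s)}$.

Given any two bubbles, Lemma~\ref{lem-global} below supplies a global cut time $s$ after both have been closed off. Each of them is then joined to the edge $\{B_{\ell(s)},B_{r(s)}\}$ by a finite path.
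\end{proof}

\begin{lem}\label{lem-global}
If $X>0$ a.s., then a.s.\ there are arbitrarily large global cut times.
\end{lem}

\begin{proof}
We first check that $\sigma$ is a global cut time with positive probability. As in Step 1, $r(\sigma)=\tau$, and $R_\tau<-1\le\inf_{[0,\sigma]}R$. Moreover, $\ell(\sigma)$ is the first time after $\tau$ at which $L$ falls below $L_\tau-X$. Conditionally on the past up to $\tau$, the overshoot at this passage has unbounded support, by (F4). So $L_{\ell(\sigma)}<\inf_{[0,\sigma]}L$ with positive probability, as claimed.

Let $E_t$ be the event that some global cut time $s$ satisfies $\ell(s)\vee r(s)<t$. This event is determined by $(L,R)|_{[0,t]}$ and increases with $t$. By scaling, its probability does not depend on $t$. Hence
\[
\PP\Big(\bigcap_{t>0}E_t\Big)=\PP\Big(\bigcup_{t>0}E_t\Big)>0,
\]
and Blumenthal's zero-one law shows that this probability is $1$. By (F1), $0$ is a.s.\ not a cut time. The supremum of the global cut times is therefore a.s.\ positive. Its law is invariant under multiplication by positive constants, so it is a.s.\ infinite.
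\end{proof}

\begin{remark}\label{rem-markov}
Let $\zeta$ be a stopping time at which $L$ or $R$ a.s.\ jumps. Enumerate the paths of Step 2 and follow the first one for which $\tau_1=\zeta$. This choice is determined at time $\zeta$, so the resulting $\tau_k$ are stopping times. They form an $(L,R)$-Markovian path to infinity in the sense of~\cite[Section 2.3]{gp}.
\end{remark}

It remains to check the hypotheses of Proposition~\ref{prop-reduce}. We do so by identifying the law of $X$.

\begin{thm}\label{thm-law}
For every $\kappa\in(4,8)$, we have $X>0$ a.s.\ and
\begin{equation}\label{eq-moments}
\E X^q=\frac{\Phi(\beta-q)}{\Phi(\beta)}\quad\text{for }q\in(\beta-1,\beta),\qquad\text{where }\ \Phi(p):=\frac{\sin(\pi p/\alpha)}{\sin^2(\pi p)} .
\end{equation}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm-main}, assuming Theorem~\ref{thm-law}]
The moments~\eqref{eq-moments} are finite for $q$ near $0$ and blow up as $q\uparrow\beta$. So $\log X$ is integrable and non-constant. Differentiating at $q=0$ gives
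\begin{equation}\label{eq-drift}
\E\log X=2\pi\cot(\pi\beta)-\frac\pi\alpha\cot\frac{\pi\beta}{\alpha}
=\frac{2\pi}{\kappa}\Big(\kappa\cot\frac{\pi\kappa}4+2\cot\frac{4\pi}\kappa\Big).
\end{equation}
The expansion $\pi x\cot(\pi x)=1-2\sum_{n\ge1}\zeta(2n)x^{2n}$, where $\zeta$ is now the Riemann zeta function, turns this into
\[
\beta\,\E\log X=1-2\sum_{n\ge1}\zeta(2n)\,\beta^{2n}\big(2-\alpha^{-2n}\big).
\]
The right side decreases strictly from $1$ to $-\infty$ as $\kappa$ runs from $4$ to $8$. Hence~\eqref{eq-kstar} has a unique root $\kappa_*$, and $\E\log X\ge0$ exactly when $\kappa\le\kappa_*$. For these $\kappa$, Proposition~\ref{prop-reduce} gives connectivity.

Finally, we evaluate both equations at $\kappa=17/3$. The left side of~\eqref{eq-kstar} equals
\[
\tfrac{17}3(2-\sqrt3)-2\tan\tfrac{7\pi}{34}>1.518-1.511>0,
\]
so $\kappa_*>17/3$. The left side of~\eqref{eq-k0} equals
\[
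\pi(2-\sqrt3)-\sum_{n\ge1}\zeta(n+1)\big(\tfrac5{12}\big)^n<0.842-0.685-0.173<0 .
\]
It tends to $+\infty$ as $\kappa\downarrow4$, so $\kappa_0<17/3$.
\end{proof}

\section{Proof of Theorem~\ref{thm-law}}\label{sec-law}

Let $S$ and $T$ be independent subordinators with the law given in (F3). For $h>0$, let $\cS$ be the closure of $\{S_a:a\ge0\}$, and let $\cT_h$ be the closure of $\{T_b:0\le b<h\}$. Both sets contain $0$, and $\cT_h$ is compact. Define
\[
m_h:=\max(\cS\cap\cT_h),\qquad A_h:=\sup\{a\ge0:S_a\le m_h\}.
\]
Thus $A_h$ is the time at which $S$ reaches the last point that the two ranges have in common. The process $(S_{h\,\cdot},T_{h\,\cdot})$ has the law of $h^\alpha(S,T)$, so
\begin{equation}\label{eq-scale}
A_h\eqD hA_1 .
\end{equation}

The proof has three steps, one in each subsection. First, a time reversal expresses $X$ as $A_1$ times an independent factor with density~\eqref{eq-overshoot}. Second, we find the probability that a translate of $\cS$ meets $\cT_h$ when $h$ is exponentially distributed. Third, we read off the moments of $A_1$.

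\subsection{Looking backward from $\tau$}

\begin{lem}\label{lem-reverse}
We have $X\eqD HA_1$, where $H$ is independent of $A_1$ and has density~\eqref{eq-overshoot}.
\end{lem}

The proof begins with a description of the reversed path $R^\tau$. A description of this kind is obtained in~\cite[Sections 4.2 and 4.3]{gp} from results of~\cite{bs,chaumont,dk}. Here it comes directly from the compensation formula.

\begin{proof}
Let $\Pi(x)$ be the mass that the L\'evy measure of $R$ gives to $(-\infty,-x)$, and let $\overline R_t:=\sup_{[0,t]}R$. For every non-negative path functional $G$ and every $c\ge0$,
\begin{align}
\E\big[G(R^\tau);\,R_\tau<-1-c\big]
&=\int_0^\infty\E\Big[G(R^t)\,\Pi(1+c+R_{t-});\ \inf_{[0,t)}R\ge-1\Big]\,dt\notag\\
&=\int_0^\infty\E\Big[G(R|_{[0,t]})\,\Pi(1+c+R_t);\ \overline R_t-R_t\le1\Big]\,dt .\label{eq-comp}
\end{align}
The first equality is the compensation formula for the jumps of $R$. The second is (F2), since the path $R^t$ ends at $R_{t-}$ and has supremum $R_{t-}-\inf_{[0,t)}R$.

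Let $\widehat H:=\sup R^\tau$. For $b<\widehat H$, let $\widehat T_b$ be the first time at which $R^\tau$ exceeds $b$. Fix $b>0$ and a functional $F\ge0$, and apply~\eqref{eq-comp} with $c=0$ and
\[
G(R^\tau)=F(\widehat T|_{[0,b]})\,\one\{\widehat H>b\}.
\]
The integrand in~\eqref{eq-comp} vanishes until $R$ first exceeds $b$. At that time $R=\overline R=b$, because $R$ has no upward jumps. The strong Markov property at that time gives
\begin{align*}
\E\big[F(\widehat T|_{[0,b]});\,\widehat H>b\big]
&=\E\big[F(T|_{[0,b]})\big]\int_0^\infty\E\big[\Pi(1+b+R_t);\ \overline R_t-R_t\le1\big]\,dt\\
&=\E\big[F(T|_{[0,b]})\big]\;\PP(-1-R_\tau>b),
\end{align*}
where the last step is~\eqref{eq-comp} with $G=1$ and $c=b$. In other words, $(\widehat T_b)_{b<\widehat H}$ has the law of $T$ killed at an independent time $H$ with density~\eqref{eq-overshoot}.

Next, extend $L$ to a two-sided L\'evy process, independent of $R$, and put $\widehat L_w:=L_\tau-L_{(\tau-w)-}$ for $w\ge0$. Since $\tau$ depends only on $R$, the process $\widehat L$ is a copy of $L$ that is independent of $R$. Its passage times $\widehat S_a:=\inf\{w:\widehat L_w>a\}$ therefore form a copy of $S$ that is independent of $R$.

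The closed ranges of $\widehat S$ and $\widehat T$ are the sets of times at which the corresponding reversed path, or its left limit, equals its running supremum. (There are no upward jumps, and a.s.\ no supremum is attained twice, since the local minima of $L$ and of $R$ are distinct.) In forward time, these two sets are
\[
\{w\ge0:L\ge L_{\tau-w}\text{ on }[\tau-w,\tau)\}\quad\text{and}\quad
\{w\in[0,\tau]:R\ge R_{\tau-w}\text{ on }[\tau-w,\tau)\}.
\]
By Notation~\ref{not-X}, their largest common point is $\tau-\sigma$. Moreover,
\[
X=L_\tau-\inf_{[\sigma,\tau]}L=\sup_{[0,\tau-\sigma]}\widehat L=\sup\{a:\widehat S_a\le\tau-\sigma\}.
\]
Hence $X\eqD A_H$ with $H$ independent of $(S,T)$, and~\eqref{eq-scale} completes the proof.
\end{proof}

\subsection{The probability that two ranges meet}

Let $\ee$ be an exponential variable of mean $1$, independent of $(S,T)$. Let $u$ and $v$ be the occupation densities of $S$ and of $T$ killed at time $\ee$:
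\[
u(x)\,dx=\E\int_0^\infty\one\{S_a\in dx\}\,da,\qquad v(x)\,dx=\E\int_0^{\ee}\one\{T_b\in dx\}\,db .
\]
Their Laplace transforms are $\lambda^{-1/\alpha}$ and $(1+\lambda^{1/\alpha})^{-1}$. Thus $u(x)=x^{1/\alpha-1}/\Gamma(1/\alpha)$ for $x>0$. We take $u=0$ on $(-\infty,0]$, and we choose $v$ so that $0\le v\le u$ everywhere. For $y\in\mathbb R$, define
\begin{equation}\label{eq-g}
g(y):=\int u(x-y)\,v(x)\,dx=\E\int_0^\infty v(y+S_a)\,da=\E\int_0^{\ee}u(T_b-y)\,db .
\end{equation}
Because $\alpha<2$, the function $u$ is square integrable near $0$, so $u\in L^2+L^\infty$. Since $v\le u$ and $\int v=1$, we also have $v\in L^1\cap L^2$. It follows that $g$ is bounded and continuous. Clearly $g(0)>0$.

\begin{lem}\label{lem-meet}
For every $y\in\mathbb R$,
\[
\PP\big((y+\cS)\cap\cT_\ee\ne\emptyset\big)=g(y)/g(0).
\]
\end{lem}

Identities of this type belong to the classical potential theory of regenerative sets; see~\cite{hawkes,ffm,bertoin-int}. We give a direct proof.

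\begin{proof}
The case $y=0$ is trivial, so let $y\neq0$. Consider two particles with separate clocks. The first follows $y+S$. The second follows $T$ and is killed when its clock reaches $\ee$. In each \emph{round}, the leading particle stands still, and the trailing one runs until it has passed the leader or has been killed. The game ends if the second particle is killed.

By the strong Markov property and the lack of memory of $\ee$, each round uses a fresh copy of the relevant process. By (F3), the leader's position a.s.\ does not belong to the closed range of the running particle. In particular, the particles are never level. Let $Y_n$ be the position of the first particle minus that of the second after $n$ rounds, so that $Y_0=y$. Put $M_n:=g(Y_n)$ while the game lasts, and $M_n:=0$ once it has ended.

We claim that $M$ is a martingale. Suppose that $Y_n=z<0$, so that the first particle runs. In the formula $g(z)=\E\int_0^\infty v(z+S_a)\,da$, the integrand vanishes until $z+S$ passes $0$. The strong Markov property at that passage gives $g(z)=\E[M_{n+1}\mid Y_n=z]$. Suppose instead that $Y_n=z>0$. In the formula $g(z)=\E\int_0^{\ee}u(T_b-z)\,db$, the integrand vanishes until $T$ passes $z$, and the integral is zero if $T$ is killed first. We get the same conclusion, which proves the claim.

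Let $E$ be the event that the game never ends, and let $x_n$ be the leader's position after $n$ rounds. On $E$, the sequence $(x_n)$ is increasing, and its terms lie alternately in $y+\cS$ and in the compact set $\cT_\ee$. It therefore converges to a point of $(y+\cS)\cap\cT_\ee$, and $|Y_n|=x_n-x_{n-1}\to0$. Hence $M_n\to g(0)\one_E$, and bounded convergence gives
\[
g(y)=g(0)\,\PP(E).
\]

We have just seen that the two sets meet on $E$. Conversely, suppose that they share a point $m$. Then $x_0=\max(y,0)\le m$. If $x_n\le m$, then $x_n<m$, since $m$ belongs to the closed range of the running particle and $x_n$ does not. That particle therefore visits $(x_n,m]$ while still alive, so the round is completed and $x_{n+1}\le m$. By induction, $E$ occurs.
\end{proof}

\subsection{Computing the moments}

\begin{proof}[Proof of Theorem~\ref{thm-law}]
For $a\ge0$, the event $\{S_a\le m_\ee\}$ says that the closed range of $(S_{a+c})_{c\ge0}$ meets $\cT_\ee$. By the Markov property at time $a$, Lemma~\ref{lem-meet} and~\eqref{eq-g},
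\[
\PP(S_a\le m_\ee)=\frac{\E\, g(S_a)}{g(0)}=\frac1{g(0)}\int_a^\infty\E\, v(S_c)\,dc .
\]
The right side is continuous in $a$ and equals $1$ at $a=0$. So $A_\ee$ has density $\E\, v(S_a)/g(0)$ on $(0,\infty)$. In particular $A_1>0$ a.s., and hence $X>0$ a.s.\ by Lemma~\ref{lem-reverse}.

Now fix $p\in(0,1)$ and put $q=\beta-p>-1$, so that $(1+q)/\alpha=1-p/\alpha$. We have
\[
\int_0^\infty a^q\,\PP(S_a\in dx)\,da=\frac{\Gamma(1+q)}{\Gamma(1-p/\alpha)}\,x^{-p/\alpha}\,dx ,
\]
because both sides have Laplace transform $\Gamma(1+q)\lambda^{-(1+q)/\alpha}$. Also $\E A_\ee^q=\Gamma(1+q)\,\E A_1^q$ by~\eqref{eq-scale}. Therefore
\[
g(0)\,\E A_1^q=\frac1{\Gamma(1-p/\alpha)}\int_0^\infty x^{-p/\alpha}\,v(x)\,dx .
\]
Insert $x^{-p/\alpha}=\Gamma(p/\alpha)^{-1}\int_0^\infty\lambda^{p/\alpha-1}e^{-\lambda x}\,d\lambda$ and use the Laplace transform of $v$. This gives
\[
g(0)\,\E A_1^q=\frac1{\Gamma(1-p/\alpha)\Gamma(p/\alpha)}\int_0^\infty\frac{\lambda^{p/\alpha-1}}{1+\lambda^{1/\alpha}}\,d\lambda
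=\alpha\,\frac{\sin(\pi p/\alpha)}{\sin(\pi p)} .
\]
In the last step we substituted $w=\lambda^{1/\alpha}$ and used Euler's formula
\[
\int_0^\infty\frac{w^{p-1}}{1+w}\,dw=\Gamma(p)\Gamma(1-p)=\frac{\pi}{\sin(\pi p)} .
\]
The same formula, applied to~\eqref{eq-overshoot}, gives $\E H^q=\sin(\pi\beta)/\sin(\pi p)$. By Lemma~\ref{lem-reverse}, $\E X^q=\E H^q\,\E A_1^q$ is a constant multiple of $\Phi(p)=\Phi(\beta-q)$. Taking $q=0$ identifies the constant as $1/\Phi(\beta)$.
\end{proof}

\section{Open problems}\label{sec-open}

By~\eqref{eq-drift}, the lengths $X_k$ along the path of Section~\ref{sec-reduce} tend to zero exponentially fast when $\kappa>\kappa_*$. So no better estimate of $X$ can extend this argument, and a larger range calls for a different way of choosing bubbles. The path we used keeps only one cut time from each bubble, and there is no evident reason for it to be optimal. Two questions seem natural.
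\begin{enumerate}
\item Is the adjacency graph connected for $\kappa=6$? More generally, is there a single critical value separating connectivity from disconnection, as conjectured in~\cite{lz}?
\item For which $\kappa$ do $(L,R)$-Markovian paths to infinity exist? They exist for $\kappa\le\kappa_*$ by Remark~\ref{rem-markov}, and~\cite{gp} rules them out for $\kappa$ close to $8$.
\end{enumerate}

\end{document}
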